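# Rigid Cantor sets in ℝ³ with prescribed homotopy type of the complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Cantor set C ⊂ ℝ³ we construct continuum many pairwise inequivalent rigid Cantor sets whose complements are homotopy equivalent to the complement of C. They are unsplittable if C is, and they have bounded local genus if C does. This removes the hypothesis from a theorem of Garity and Repovš and strengthens its conclusion.

## 1. Introduction

Two Cantor sets in S³ = ℝ³ ∪ {∞} are *equivalent* if a homeomorphism of S³ takes one onto the other. A Cantor set C is *rigid* if every homeomorphism of (S³, C) fixes C pointwise. It is *unsplittable* if no PL 2-sphere in S³∖C separates two points of C. Antoine's necklace is unsplittable.

The *local genus* g_x(C) is the least g such that x has arbitrarily small PL handlebody neighbourhoods of genus at most g whose boundaries miss C. It is ∞ if there is no such g. This agrees with Željko's definition [Ze], because every Cantor set has a defining sequence of disjoint unions of handlebodies [Ar].

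### Previous results

Uncountably many rigid Cantor sets with *simply connected* complement were constructed by Garity, Repovš and Željko [GRZ]. Garity, Repovš and Wright [GRW], building on [GRWZ], obtained such sets defined by solid tori. Simply connected examples with prescribed local genera are given in [GR2].

For other fundamental groups, the best result I know is the following.

**Theorem (Garity–Repovš [GR1]).** *Suppose that, for some integer N ≥ 3, only finitely many points of the Cantor set C ⊂ ℝ³ have local genus N. Then uncountably many inequivalent Cantor sets have complement with the same fundamental group as ℝ³∖C.*

Their examples are wedges of C with Cantor sets having simply connected complement. They have unbounded local genus, and are shown to be rigid only for particular C. The added summand always contributes essential 2-spheres. So the examples are never unsplittable in the above sense, and the homotopy type of the complement is in general not preserved.

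### The new result

**Theorem 1.** *Let C ⊂ ℝ³ be any Cantor set. There are Cantor sets D_t ⊂ ℝ³, t ∈ ℝ, with the following properties.*

1. *There are homotopy equivalences ℝ³∖D_t ≃ ℝ³∖C and S³∖D_t ≃ S³∖C.*
2. *If a homeomorphism h of S³ takes D_t onto D_s, then s = t and h fixes D_t pointwise. Thus the D_t are rigid and pairwise inequivalent, both in S³ and in ℝ³.*
3. *D_t is unsplittable if and only if C is.*
4. *If g ≥ 1 and all local genera of C are at most g, then all local genera of D_t are at most g+1.*

The number of examples is the largest possible, since ℝ³ has only continuum many compact subsets. A homeomorphism between complements of Cantor sets extends over the ends, so we also obtain the following.

**Corollary.** *Let M be an open 3-manifold whose end compactification is S³ and whose ends form a Cantor set. Then M is homotopy equivalent to continuum many pairwise non-homeomorphic manifolds of the same kind, in each of which every self-homeomorphism fixes every end. They are irreducible if M is.*

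This answers Questions 8.2, 8.3 and 8.4 of [GR1]. It also answers Question 8.1 there, for every group arising from a Cantor set of bounded local genus. I do not claim that g+1 is optimal; for the trivial group, [GRW] achieves genus one.

If one asks only for isomorphic fundamental groups, the hypothesis of [GR1] can be removed by counting. Take split unions of C with the sets of [GRWZ], and note that a Cantor set has only countably many clopen subsets. That argument gives neither rigidity nor the homotopy type.

### Method

We replace standard half-spaces in S³∖C, ending at a dense set of points of C, by exotic half-spaces. These are exteriors of rays of Fox–Artin type [FA]. Following Myers [M2, M3], we build them from excellent tangles and encode information by inserting knot spaces. Obtaining rigidity by labelling a dense set of points is an idea from [GRZ].

The main difficulty is that C is arbitrary, so its own uncountably many ends might imitate every label. We overcome this with a group-theoretic invariant that takes only countably many values on a given manifold.

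We work in the PL category away from the Cantor sets. We use Moise's theorem [Mo] that a homeomorphism between open PL 3-manifolds can be approximated by a PL homeomorphism, within any positive continuous error function.

## 2. Tight groups

Actions on trees are without inversions, and the trivial group counts as cyclic.

Call a group *tight* if it is non-abelian and each of its actions on a tree with cyclic edge stabilizers fixes a vertex. A *block* of a group is a maximal tight subgroup.

**Lemma 2.**

(a) *A group generated by tight subgroups with a common non-abelian subgroup is tight. Every tight subgroup of a group lies in a unique block.*

(b) *A countable group has only countably many blocks.*

(c) *Let Γ = G ∗_ℤ L with L tight. Then every tight subgroup of Γ is conjugate into G or L, and L is a block of Γ.*

*Proof.* In an action with cyclic edge stabilizers, a non-abelian subgroup fixes at most one vertex. Hence the generating subgroups in (a) all fix the same vertex. In particular, the tight subgroups containing a given tight subgroup generate the unique block containing it.

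By (a), a block is determined by any pair of non-commuting elements in it. This gives (b).

For (c), every tight subgroup fixes a vertex of the Bass–Serre tree. If it contains L, this vertex is the unique one fixed by L, whose stabilizer is L. ∎

For a group L, define

ρ(L) = { odd primes q : there are u, v ∈ L such that v commutes with u^q but not with u }.

If L ≤ L′, then ρ(L) ⊂ ρ(L′). For sets of primes, write A ⊂\* B if A∖B is finite. Write A =\* B if the symmetric difference is finite.

## 3. Exotic half-spaces

**Proposition 3.** *For every infinite set A of odd primes there is a 3-manifold H = H(A), with boundary a plane P, and an exhaustion of H by compact polyhedra K⁰ ⊂ K¹ ⊂ ⋯ with the properties below. Here Tⁿ = H∖Kⁿ, and Q = H ∪ {ω} is the one-point compactification.*

- **(H1)** *Q embeds in S³ as the closed complement of a 3-cell with boundary P ∪ {ω}. The manifold H strongly deformation retracts onto P.*
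- **(H2)** *The sets Δⁿ = Kⁿ ∩ P are discs with Δⁿ ⊂ int Δⁿ⁺¹. Each Tⁿ is connected, and the inclusions P∖Δⁿ ⊂ Tⁿ ⊂ T⁰ are π₁-injective.*
- **(H3)** *Each π₁(Tⁿ) is tight, and* ρ(π₁(Tⁿ)) =\* A.
- **(H4)** *Glue a 3-cell to the closure of Tⁿ in Q by identifying a disc in its boundary with the disc (P∖int Δⁿ) ∪ {ω}. The result is a solid torus.*

A compact connected orientable 3-manifold with non-empty boundary is *excellent* if it is irreducible, ∂-irreducible and not a ball, and all its proper incompressible annuli and tori are boundary parallel. We use two results of Myers [M1, Theorem 1.1 and Lemma 2.1], restated in [M2, §3].

- **Existence.** In a compact connected orientable 3-manifold with no boundary spheres, every proper arc is homotopic rel endpoints to an arc with excellent exterior.
- **Gluing.** Let a compact connected 3-manifold be split into excellent pieces along a two-sided proper surface whose components have negative Euler characteristic. Suppose that the copies of the surface, and their closed complements in the boundaries of the pieces, are incompressible in the pieces. Then the manifold is excellent.

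### Construction

Let Σ = S² × [0,1], and fix distinct points p₁, p₂, p₃ ∈ S². Choose disjoint boundary-parallel arcs a and c, where a joins (p₁,0) to (p₂,0) and c joins (p₂,1) to (p₃,1). Choose a ball b ⊂ int Σ missing both arcs, and an unknot o ⊂ int b.

The exterior of a ∪ c ∪ o is bounded by three tori. By Myers' existence theorem there is an arc e from (p₃,0) to (p₁,1) such that the exterior E of a ∪ c ∪ e ∪ o is excellent. We take the tubes around the arcs to end in fixed discs about the points p_k.

The boundary of E consists of the torus around o and a surface of genus two. The latter is made of two pairs of pants, at levels 0 and 1, and three annuli around the arcs. None of these pieces is a disc, so each is π₁-injective in ∂E and hence in E.

For an odd prime q, form E(q) by gluing the exterior of the (2,q) torus knot to the torus of ∂E, interchanging meridians and longitudes. Since o is unknotted, this replaces b by another ball. Thus E(q) is again the exterior of three arcs in Σ. The arcs a and c and all endpoints are unchanged.

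Let A = {q₀ < q₁ < ⋯}. Write S³∖{ω} as the union of a ball B and S² × [0,∞), with ∂B = S² × {0}. In S² × [n,n+1], place arcs a_n, c_n, e_n with exterior E(q_n). In B, place disjoint arcs c₋₁ from (p₂,0) to (p₃,0) and e₋₁ from an interior point to (p₁,0). The arcs join, in the order

e₋₁, a₀, c₋₁, e₀, a₁, c₀, e₁, a₂, c₁, e₂, …,

to form a proper ray. Their tubes form a closed half-space ν.

Let H be the closed complement of ν in S³∖{ω}, and let P = ∂ν. Let Δⁿ be the part of P preceding the tube of e_n, and put

Kⁿ = (H ∩ (B ∪ (S² × [0,n]))) ∪ Δⁿ.

Then Tⁿ is the union E(q_n) ∪ E(q_{n+1}) ∪ ⋯ with a compact part of its boundary removed. The removed part consists of the pants at level n and the annulus around a_n. Removing it does not change the fundamental group.

### Proof of (H1), (H2) and (H4)

The set ν ∪ {ω} is a 3-cell. The spaces ν, P and H ∪ ν are contractible. By van Kampen's theorem and the Mayer–Vietoris sequence, H is contractible too. Hence it strongly deformation retracts onto P. This proves (H1).

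All gluings of copies of E and of knot exteriors are along π₁-injective surfaces. The group π₁(P∖Δⁿ) is generated by the meridian of e_n, which has infinite order in the corresponding copy of π₁(E). This proves (H2).

For (H4), the result is independent of the identification, since a homeomorphism between boundary discs of two 3-cells extends over the cells. Use the 3-cell consisting of ω and the part of ν from e_n onwards. The union is the exterior of the boundary-parallel arc a_n in the ball (S² × [n,∞)) ∪ {ω}. This is a solid torus.

### Proof of (H3)

*Tightness.* The group π₁(E) is non-abelian. An action of it on a tree without a fixed vertex yields an essential two-sided surface in E whose group lies in an edge stabilizer [CS, Proposition 2.3.1]. If edge stabilizers are cyclic, this surface is a sphere, disc or annulus, which excellence excludes. Thus π₁(E) is tight.

Next, π₁(E(q)) = π₁(E) ∗_{ℤ²} G_q, where G_q = ⟨u, w | u² = w^q⟩. Put v = w^{(q+1)/2}. The elements u and v generate G_q, since v² = u²w. The peripheral subgroup ℤ² contains u² and the meridian u⁻¹v.

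In an action of π₁(E(q)) with cyclic edge stabilizers, π₁(E) fixes a vertex. Hence u² = w^q and u⁻¹v are elliptic, and therefore so are u and v. By Serre's lemma [Se, I.6.5], a group generated by two elliptic elements with elliptic product fixes a vertex. So G_q fixes a vertex. Since ℤ² fixes only one vertex, it is the vertex fixed by π₁(E). Thus π₁(E(q)) is tight.

Consecutive groups π₁(E(q_k)) share the non-abelian group of a pair of pants. By Lemma 2(a), finite consecutive unions have tight fundamental group, and then so does Tⁿ.

*Computation of ρ.* We show that ρ(π₁(Tⁿ)) = {q_k : k ≥ n}. The inclusion ⊃ holds because w^q is central in G_q and w is not.

Let E_∞ be the union of the copies of E with indices k ≥ n, without the knot exteriors. Its finite consecutive subunions are excellent by the gluing result. Their interiors are therefore hyperbolic, by Thurston's theorem for Haken manifolds [Th]. In their fundamental groups:

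- there is no torsion, and non-trivial elements have abelian centralizers;
- the boundary torus subgroups Π_k form a malnormal family, meaning that Π_k ∩ γΠ_lγ⁻¹ ≠ 1 implies k = l and γ ∈ Π_k.

These properties pass to the ascending union π₁(E_∞).

The group π₁(Tⁿ) is a star of groups with centre π₁(E_∞) and leaves G_{q_k}. In particular it is torsion-free. Call the two kinds of vertices of its Bass–Serre tree *central vertices* and *knot vertices*. By malnormality, a non-trivial element fixes at most one edge at any central vertex.

Let z ≠ 1. If z is hyperbolic, its centralizer acts faithfully by translations on the axis of z, and so is cyclic. If z is elliptic, its fixed subtree either is a single central vertex or contains exactly one knot vertex. The centralizer of z fixes this vertex. Consequently, a non-abelian centralizer of a non-trivial element is conjugate into some G_{q_k}.

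Now let q ∈ ρ(π₁(Tⁿ)), and let δ commute with z = γ^q but not with γ. Then z ≠ 1 and its centralizer is non-abelian. So we may assume γ, δ ∈ G_p, where p = q_k for some k ≥ n.

The quotient of G_p by its centre is (ℤ/2) ∗ (ℤ/p), in which non-trivial elements have cyclic centralizers. Hence non-central elements of G_p have abelian centralizers, and z must be central. Since γ is not central, its image in (ℤ/2) ∗ (ℤ/p) has order q. Therefore q = p. ∎

## 4. Re-embedding a Cantor set

### Standard half-spaces

**Lemma 4.** *Let x₁, x₂, … be distinct points of a Cantor set C ⊂ ℝ³. There are PL half-spaces R_i ≅ D² × [−1,∞), closed in S³∖C, whose closures in S³ are the 3-cells R̄_i = R_i ∪ {x_i}, such that:*

(a) *R̄_i lies in the interior of a cube of diameter less than 1/i that misses R̄_j for all j < i.*

(b) *Inside this cube, x_i has a nested neighbourhood basis of handlebodies W_iⁿ, n ≥ 0, of genus at most g_{x_i}(C). Their boundaries miss C, and W_iⁿ ∩ R_i = D² × [n,∞).*

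(c) *The closure of W_iⁿ∖R̄_i is homeomorphic to W_iⁿ, and ∂R̄_i is bicollared.*

*Proof.* Proceed by induction on i, first choosing the cube in (a). Choose the handlebodies, together with cubes Bⁿ, so that W_iⁿ⁺¹ ⊂ int Bⁿ and Bⁿ ⊂ int W_iⁿ.

The regions between consecutive boundary surfaces are connected. They remain connected after removing the closed zero-dimensional set C. So there is a PL ray missing C that converges to x_i and crosses each surface once, transversely. Let R_i be a thin, tapering regular neighbourhood of it.

By Alexander's theorem, the exterior of R_i in the shell between ∂Bⁿ and ∂Bⁿ⁺¹ is a ball. It meets each of these spheres in a disc. Hence the closure of Bⁿ∖R̄_i is the one-point compactification of D² × [0,∞), which is a 3-cell.

The rest of the closure of W_iⁿ∖R̄_i is obtained from W_iⁿ by removing a PL ball that meets the boundary in a disc. It is attached to the 3-cell along a disc. This proves the first part of (c). It also shows that both sides of ∂R̄_i are manifolds with boundary, which gives the bicollar. ∎

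The family (R_i) is locally finite in S³∖C. Put

P_i = ∂R_i,  Δ_iⁿ = P_i∖int W_iⁿ,  N = (S³∖C)∖⋃ int R_i.

Then N is a connected 3-manifold whose boundary is the union of the planes P_i. The manifold S³∖C strongly deformation retracts onto N, and ℝ³∖C onto N∖{∞}.

### Points of positive genus

**Lemma 5.** *In proving Theorem 1, we may assume that points of positive local genus are dense in C.*

*Proof.* First note that (3) follows from (1). A sphere separating C is non-zero in H₂(S³∖C). If there is no such sphere, then S³∖C is irreducible and π₂(S³∖C) = 0 by the sphere theorem. So C is unsplittable exactly when π₂(S³∖C) = 0.

Suppose points of positive genus are not dense. Then there is a PL ball B ⊂ ℝ³, with boundary missing C, such that B ∩ C is non-empty and consists of points of genus zero. By Bing's criterion [Bi], a Cantor set all of whose points have genus zero has a defining sequence of balls. So B ∩ C is standardly embedded in B. In particular, C is not rigid.

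Let 𝕊 be a countably infinite wedge of 2-spheres, with the CW topology. Then B∖C ≃ ∂B ∨ 𝕊 rel ∂B. Hence wedging with 𝕊 changes neither the homotopy type of S³∖C nor that of ℝ³∖C.

By [GRW, Theorem 4.2], there is a rigid Cantor set C′ that is defined by solid tori and has simply connected complement. Since it is rigid, its points of positive genus are dense, by the argument just given.

Apply Lemma 4 to a dense sequence in C. Place a small copy C_i of C′ inside a PL ball B_i ⊂ int R_i. Then C⁺ = C ∪ ⋃ C_i is a Cantor set. Each C_i is open in C⁺, and their union is dense. So C⁺ has a dense set of points of positive genus.

Each R_i∖C_i is simply connected. By Alexander duality, its only non-zero reduced homology group is H₂, which is free of countably infinite rank. Thus R_i∖C_i ≃ 𝕊. Since the planes P_i are contractible,

S³∖C⁺ ≃ N ∨ 𝕊 ≃ S³∖C.

The same argument applies in ℝ³.

Points of C_i have genus at most one. Let W be a small handlebody neighbourhood of y ∈ C with ∂W ∩ C = ∅. Its boundary meets only finitely many B_i, and can be moved off the corresponding C_i by homeomorphisms supported in those balls. The resulting handlebody is still small, since the B_i form a null sequence and miss y. Hence g_y(C⁺) ≤ g_y(C). We may therefore replace C by C⁺. ∎

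From now on, fix a dense sequence of distinct points x_i ∈ C of positive local genus. Fix R_i, P_i and N as above for this sequence.

### Replacing the half-spaces

Let 𝐀 = (A₁, A₂, …) be a sequence of infinite sets of odd primes. Write H_i, Q_i, K_iⁿ and T_iⁿ for the objects of Proposition 3 associated with A_i. Glue ∂H_i to P_i by a PL homeomorphism taking each Δⁿ to Δ_iⁿ, and put

M(𝐀) = N ∪ ⋃ H_i.

By (H1), this open manifold strongly deformation retracts onto N.

**Lemma 6.** *M(𝐀) has a compactification S(𝐀) = M(𝐀) ∪ C homeomorphic to S³. In it, C has its original topology and the closure of H_i is H_i ∪ {x_i}. The local genus of each y ∈ C in S(𝐀) is at most its original local genus plus one.*

*Proof.* A *near-homeomorphism* is a uniform limit of homeomorphisms. We use two theorems of Brown.

- Collapsing a cellular set in the interior of a compact manifold is a near-homeomorphism [B1].
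- The inverse limit of a sequence of compact metric spaces whose bonding maps are near-homeomorphisms is homeomorphic to each of the spaces [B2].

Put S₀ = S³. Form S_k from S_{k−1} by replacing R̄_k by Q_k, identifying ω with x_k. Suppose S_{k−1} ≅ S³. By Lemma 4(a),(c) and the generalized Schoenflies theorem, the closed complement of R̄_k in S_{k−1} is a 3-cell. A homeomorphism between the boundaries of two 3-cells extends over the cells, so (H1) gives S_k ≅ S³.

Define f_k : S_k → S_{k−1} as follows. It is the identity outside Q_k. It maps an open PL collar P_k × [0,1) ⊂ H_k by a PL homeomorphism onto R_k, fixing P_k. It sends the rest of Q_k to x_k.

This map is continuous, because R̄_k is the one-point compactification of R_k. Its only non-degenerate fibre lies over x_k. That fibre has complement homeomorphic to ℝ³, so it is cellular. Therefore the inverse limit S(𝐀) of the S_k is homeomorphic to S³.

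The compact set N ∪ C embeds in S(𝐀) as constant sequences. Each Q_k embeds as sequences that are constant from the k-th term on. Since the cells R̄_k are disjoint, these subsets cover S(𝐀) and intersect only as the gluings prescribe.

For fixed j and k > j, the projection of Q_k to S_j is R̄_k. So the diameters of the Q_k in S(𝐀) tend to zero. As each Q_k meets C, the family (H_k) is locally finite in S(𝐀)∖C. Hence S(𝐀)∖C = M(𝐀).

It remains to bound the genus. Let pr_k : S(𝐀) → S_k be the projection. Let W ⊂ S_k be a handlebody whose boundary is a PL surface missing C. Applying Brown's theorems to the successive preimages of W shows that pr_k⁻¹(W) ≅ W. The boundary of pr_k⁻¹(W) is a PL surface in M(𝐀). If pr_k⁻¹(y) is a single point, then by compactness a neighbourhood basis at y pulls back to a neighbourhood basis.

If y is none of the x_i, apply this with k = 0. The local genus does not increase.

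If y = x_i, take k = i and use the sets

cl(W_iⁿ∖R̄_i) ∪ cl(T_iⁿ) ⊂ S_i.

They form a neighbourhood basis at x_i, with PL boundaries missing C. The two displayed pieces meet in the disc (P_i∖int Δ_iⁿ) ∪ {x_i}. By Lemma 4(c) and (H4), their union is a boundary connected sum of W_iⁿ and a solid torus. Its genus is at most g_{x_i}(C)+1. ∎

## 5. Recognizing the modified points

The next lemma is where positive local genus is used.

**Lemma 7.** *For each i there is a compact polyhedron J_i ⊂ N, meeting ∂N in a single point z_i ∈ int Δ_i⁰, such that P_i∖{z_i} is π₁-injective in N∖J_i.*

*Proof.* We work in the original sphere. Choose a neighbourhood O of x_i containing no PL ball neighbourhood of x_i whose boundary misses C. Choose a stage of a defining sequence whose component containing x_i lies in O. Let J be the closed complement of that stage. It is a compact connected polyhedron in S³∖C.

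No PL sphere in S³∖(C ∪ J) separates J from x_i. Indeed, the ball it bounds on the side of x_i would lie in O.

The set J meets only finitely many R_j, each in a compact set. So a compactly supported PL homeomorphism of S³∖C pushes J off all the half-spaces. This preserves the non-separation property, and we may assume J ⊂ int N. Form J_i by adding an arc from J to a point z_i ∈ int Δ_i⁰, lying otherwise in int N.

Suppose the conclusion fails. The loop theorem gives a proper disc in N∖J_i whose boundary encircles z_i in P_i. Together with a disc in P_i, it forms a sphere missing C ∪ J. Follow the added arc from J to z_i, and continue through int R_i to x_i. This path crosses the sphere exactly once, a contradiction. ∎

**Lemma 8.** *Let Z ⊂ M(𝐀) be a compact polyhedron with J_i ⊂ Z and Z ∩ H_i = K_i^m. Let Y be the component of (N∖Z) ∪ T_i^m containing T_i^m. Then*

π₁(Y) = G ∗_ℤ π₁(T_i^m),

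*where G is the fundamental group of a component of N∖Z. In particular, π₁(T_i^m) is a block of π₁(Y).*

*Proof.* The two pieces meet in the bicollared annulus P_i∖Δ_i^m. It is π₁-injective on one side by Lemma 7 and on the other by (H2). Apply van Kampen's theorem, (H3) and Lemma 2(c). ∎

We now identify countably many labels that must be avoided. This list depends on N alone, and not on 𝐀.

Fix closed subpolyhedra N₁ ⊃ N₂ ⊃ ⋯ of N with relatively compact complements, such that every compact subset of N misses some N_m. Let 𝒢 be the class of fundamental groups of components of complexes obtained from some N_m by attaching finitely many cells.

Each group in 𝒢 is obtained from a free product of finitely many groups of components of N_m by adding finitely many generators and relations. Hence 𝒢 consists of countably many isomorphism types of countable groups.

Call a set A of primes *exceptional* if A =\* ρ(L) for some block L of a group in 𝒢. By Lemma 2(b), only countably many sets are exceptional.

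**Lemma 9.** *Let Z ⊂ M(𝐀) be any compact polyhedron. There are a compact set Z′ ⊃ Z and a polyhedron X with*

N∖Z′ ⊂ X ⊂ M(𝐀)∖Z

*such that every component of X is π₁-injective in M(𝐀)∖Z and has fundamental group in 𝒢.*

*Proof.* Let Ω be the closed complement of a regular neighbourhood of Z whose boundary is transverse to the planes P_i. The inclusion Ω ⊂ M(𝐀)∖Z is a homotopy equivalence.

Start with X = N ∩ Ω. Its frontier in Ω is the locally finite two-sided surface F = ∂N ∩ Ω. The components of F are planar surfaces of finite type, and all but finitely many are planes. In particular, the first Betti number b₁(F) is finite.

Suppose a component of F fails to be π₁-injective in X or in cl(Ω∖X). The loop theorem gives a compressing disc on that side. Transfer a regular neighbourhood of the disc to the other side. This changes X only in a compact set. The new frontier is still planar, and b₁(F) drops by one. So the process stops after finitely many steps.

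At that point F is π₁-injective on both sides. It decomposes each component of Ω as a graph of spaces with injective edge maps. Hence every component of X is π₁-injective in Ω.

Finally, X is a closed subpolyhedron of M(𝐀) that agrees with N outside a compact set Z′ ⊃ Z. For large m it is obtained from N_m by attaching finitely many cells. So the groups of its components lie in 𝒢. ∎

**Lemma 10.** *Let A be a non-exceptional set of odd primes. Let Z ⊂ M(𝐀) be a compact polyhedron, U a component of M(𝐀)∖Z, and y ∈ C. Suppose V₀ ⊃ V₁ ⊃ ⋯ are path-connected subsets of U such that:*

(i) *every neighbourhood of y in S(𝐀) contains some V_n;*

(ii) *each π₁(V_n) is tight, injects into π₁(U), and satisfies* ρ(π₁(V_n)) =\* A;

(iii) *π₁(V₀) is a block of π₁(U).*

*Then y = x_j for some j, and* A ⊂\* A_j.

*Proof.* Suppose the conclusion fails. Take X and Z′ from Lemma 9, and enlarge Z′ to a compact polyhedron. Define Y as follows.

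- If y is none of the x_j, put Y = N∖Z′.
- If y = x_j, enlarge Z′ further so that J_j ⊂ Z′ and Z′ ∩ H_j = K_j^m for some m. Put Y = (N∖Z′) ∪ T_j^m.

Let Y⁺ be the union of Y and all H_k that miss Z′. It lies in M(𝐀)∖Z and deformation retracts onto Y.

The complement of Y⁺ in M(𝐀) lies in the union of Z′ and finitely many H_k with x_k ≠ y. The closure of this union in S(𝐀) misses y. By (i), V_n ⊂ Y⁺ for some n. By (ii), π₁(V_n) injects into the group of its component of Y⁺, which is the group of a component of Y.

We claim that π₁(V_n) is conjugate there into the group of a component of N∖Z′. This is immediate unless y = x_j and the component of Y contains T_j^m. In that case, by Lemmas 8 and 2(c), the only alternative is that π₁(V_n) is conjugate into π₁(T_j^m). Monotonicity of ρ would then give A ⊂\* A_j, contrary to our supposition. This proves the claim.

Let L_n ≤ L₀ be the images of π₁(V_n) and π₁(V₀) in π₁(U). Since N∖Z′ ⊂ X, the claim and Lemma 9 give a subgroup G ≤ π₁(U) that contains L_n and is isomorphic to a group in 𝒢.

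Let L be the block of G containing L_n. It is a tight subgroup of π₁(U) containing L_n. By (iii) and Lemma 2(a), L ≤ L₀. Therefore

ρ(L_n) ⊂ ρ(L) ⊂ ρ(L₀).

By (ii), ρ(L) =\* A. So A is exceptional, a contradiction. ∎

## 6. Proof of Theorem 1

Choose continuum many infinite sets of odd primes with pairwise finite intersections. For example, label the vertices of the infinite binary tree by distinct odd primes and take its branches. Discard the countably many exceptional sets. Index distinct remaining sets as A_{t,i}, with t ∈ ℝ and i ≥ 1, and put 𝐀_t = (A_{t,1}, A_{t,2}, …).

By Lemma 6 and Moise's theorem, there is a homeomorphism S(𝐀_t) → S³ that is PL on M(𝐀_t) and takes ∞ ∈ N to ∞. Let D_t be the image of C.

The complement S³∖D_t deformation retracts onto a copy of N, and ℝ³∖D_t onto a copy of N∖{∞}. This proves (1), and hence (3), as noted in the proof of Lemma 5. Lemma 6 gives (4).

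For (2), let h : (S(𝐀_t), C) → (S(𝐀_s), C) be a homeomorphism. Apply Moise's theorem with an error function tending to zero at C. We may then assume that h is PL on M(𝐀_t), without changing h on C.

Fix i. In M(𝐀_t), put Z = J_i ∪ K_i⁰, and let U be the component of the complement of Z containing T_i⁰. The set Z misses H_k for every k ≠ i. So U deformation retracts onto the space Y of Lemma 8, and π₁(T_i⁰) is a block of π₁(U). The sets T_iⁿ converge to x_i.

Together with (H2) and (H3), this shows that Lemma 10 applies in M(𝐀_s) to h(Z) and h(U), with

V_n = h(T_iⁿ),  y = h(x_i),  A = A_{t,i}.

We obtain an index j with h(x_i) = x_j and A_{t,i} ⊂\* A_{s,j}. Distinct labels are infinite and have finite intersection, so s = t and j = i.

Thus h fixes every x_i. These points are dense in C, so h fixes C pointwise. ∎
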